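\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Finding Adam against an adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study root finding in a uniform random recursive tree on $n$ vertices after an adversary, who sees the whole tree, has added at most $a$ and deleted at most $d$ edges at every vertex. We prove that, for fixed $a\ge2$ and $d\ge500$, the smallest confidence set for the root has size
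$(\log\log n)^{(a+d)/\log 2+o(1)}$
at every confidence level. The upper bound holds for all fixed $a$ and $d$, and is attained by a local algorithm with $O(\log\log\log n)$ rounds. A power of $\log\log n$ is needed even when the adversary only adds a graph of bounded degree. Thus the bounded confidence sets that Devroye, Lugosi, and Maitra obtained for independent noise do not exist for arbitrary noise, although very little is lost. We also show that sets of size $n^{o(1)}$ withstand every added graph of maximum degree $\Delta$ if and only if $\Delta=o(\log n)$.
\end{abstract}

\section{Introduction}

Network archaeology asks what the present state of a growing network reveals about its history. Its basic problem is root finding: given the network without labels, name a few vertices among which the first one is likely to be. Bubeck, Devroye, and Lugosi \cite{BDL} showed that in a uniform attachment tree the number of vertices needed depends only on the error probability $\eps$. Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu \cite{AFKLT} proved that this number is $\exp(\Theta(\sqrt{\log(1/\eps)}))$. See \cite{ABBBL,BBJ,BCL} for other algorithms, for the estimation of arrival times, and for models with cycles.

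These methods rely on the network being observed exactly. A single wrong edge can merge the large branches on which the usual centrality measures are based. Crane and Xu \cite{CX} therefore proposed to observe the union of the tree and an independent Erd\H{o}s--R\'enyi graph. Devroye, Lugosi, and Maitra \cite{DLM} proved their conjecture that bounded confidence sets exist when the noise has average degree $o(\log n)$, and also treated an independent random perfect matching. Bhamidi and Sakanaveeti \cite{BS} gave a different proof for constant average degree.

The argument of \cite{DLM} asks two things of the noise. Its maximum degree must be $o(\log n)$, and certain subtrees must remain exchangeable. The second property comes from independence and symmetry, and has to be verified model by model. Errors in network data, however, may depend on the network, and they include missing edges. One would like a guarantee that assumes only that each vertex is involved in few errors. Worst-case errors have been studied for community detection and for broadcasting on trees \cite{MPW,HL}, but we know of no result on root finding under worst-case edge errors.

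In this paper we find the price of such a guarantee. It is unbounded, but it is only a power of $\log\log n$, and we determine the power.

\subsection{Model definition and main results}

The uniform random recursive tree (\textsc{urrt}) $\cT_n$ has vertex set $[n]$ and root $1$. Each $i\ge2$ is joined to a parent chosen uniformly and independently from $[i-1]$.

\begin{definition}[Corruptions]
A graph $G$ on the vertex set of a tree $T$ is an \emph{$(a,d)$-corruption} of $T$ if every vertex is incident to at most $a$ edges of $G\setminus T$ and at most $d$ edges of $T\setminus G$. An \emph{adversary} is a rule that sees $\cT_n$, with its labels, and returns an $(a,d)$-corruption $G$. The statistician knows $a$ and $d$, and sees $G$ with its labels permuted uniformly at random. Both parties may randomize.

We write $K_n(a,d,\eps)$ for the least $K$ such that the statistician can select at most $K$ vertices that contain the root with probability at least $1-\eps$, against every adversary.
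\end{definition}

The adversary may thus alter a linear number of edges. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and integers $a\ge2$ and $d\ge500$. As $n\to\infty$,
\[
K_n(a,d,\eps)=(\log\log n)^{(a+d)/\log2+o(1)} .
\]
\end{theorem}

The upper bound needs no condition on $a$ and $d$, and allows them to grow.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. Fix $\eps\in(0,1)$ and suppose that $\Delta=a+d=o(\log n)$. Then, for all large $n$,
\[
K_n(a,d,\eps)\le \frac{C}{\eps^{5}}\left(\frac{C\log\log n}{\log(\Delta+2)}\right)^{\Delta/\log 2}.
\]
A confidence set of this size can be computed in time $O((n+|E(G)|)\log\log\log n)$.
\end{theorem}

Either kind of error alone already rules out bounded confidence sets.

\begin{theorem}\label{thm:onesided}
Fix $\eps\in(0,1)$ and an integer $\Delta\ge500$. For all large $n$, both $K_n(\Delta,0,\eps)$ and $K_n(0,\Delta,\eps)$ are at least $(\log\log n)^{\Delta/500}$.
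\end{theorem}

Hence $K_n(a,d,\eps)=(\log\log n)^{\Theta(a+d)}$ for all fixed $a,d$ with $a+d\ge1000$. The case $d=0$ is the union model of \cite{DLM} with an arbitrary noise graph. It shows that a degree bound, even a constant one, cannot replace their exchangeability condition. For growing degrees we add a simpler bound.

\begin{proposition}\label{prop:cube}
Fix $\eps\in(0,1)$. For any sequence $\Delta=\Delta_n$,
\[
K_n(\Delta,0,\eps)\ge(1-\eps-o(1))\,2^{\min\{\Delta,\lfloor(\log n)/8\rfloor\}} .
\]
\end{proposition}

\begin{remark}[Breakdown point]
Theorem \ref{thm:upper} and Proposition \ref{prop:cube} show that $K_n(\Delta,0,\eps)=n^{o(1)}$ if and only if $\Delta=o(\log n)$. They also give $\log K_n(\Delta,0,\eps)=\Theta(\Delta)$ when $(\log n)^c\le\Delta=o(\log n)$ for a fixed $c>0$.
\end{remark}

The exponent has the following origin. Call $\log(n/v)$ the age of vertex $v$. The degree gives the age up to an error of order $\sqrt{\log n}$. If the ages of the children of a vertex are known up to an error $\sigma$, then counting its oldest children gives its own age up to an error of about $\sqrt\sigma$. After $k\approx\log_2\log\log n$ rounds the random error is bounded. In each round the adversary can lower the root's estimate by $d$ and raise another vertex's estimate by $a$. About $e^{(a+d)k}$ vertices are then old enough to be mistaken for the root.

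The main work is to show that no statistic does better. We prove that deleting at most $\Delta$ children of each vertex can make a tree younger by almost $\Delta\log_2\log\log n$, in the sense of total variation. We then construct a graph that has many spanning trees, with different roots, each distributed almost as a \textsc{urrt} and each differing from the graph within the budget.

Some ingredients have precedents. The algorithm resembles the iterated $H$-index of \cite{LZZS}, and the recursion that describes it is of the kind used for $D$-ary subtrees in \cite{MST}. An adversary that cuts edges so as to imitate another model appears in \cite{MPW}. Passing to a smaller tree by simulating further growth is an idea from \cite{BDL}. Splitting the tree into an initial part and exchangeable subtrees is central in \cite{DLM}.

\paragraph{Notation.} Logarithms are natural unless a base is shown. We write $\Gamma_m$ for a sum of $m$ independent standard exponential variables, and $C$ for universal constants. The \emph{shape} of a rooted tree, or of a forest with labelled roots, is its isomorphism class. Two random objects are \emph{$\gamma$-close} if their laws are within $\gamma$ in total variation. For trees and forests observed at a given time, this refers to their shapes. Throughout, $r=\frac12\log n$.

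\paragraph{Organization of the rest of the paper.} Section \ref{sec:prelim} collects tools and proves Proposition \ref{prop:cube}. Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Section \ref{sec:prune} contains the pruning construction, which is used in Section \ref{sec:lower} to prove Theorems \ref{thm:onesided} and \ref{thm:main}. Section \ref{sec:disc} discusses what remains open.

\section{Preliminary results}\label{sec:prelim}

\subsection{Yule trees}

In a \emph{Yule tree} $\cY$ started at time $t$, the root is born at time $t$, and every vertex has children at the points of an independent unit Poisson process following its birth. The tree at time $y$ is denoted by $\cY(y)$ and has \emph{age} $y-t$. Its size is geometric with mean $e^{y-t}$, and given the birth times it is a \textsc{urrt}. The \emph{future} of a vertex after a fixed time consists of that vertex, its later children, and their descendants. The futures of the vertices alive at that time are independent Yule trees.

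The total size $Z$ of $m$ independent Yule trees of age $y\ge1$ is negative binomial. Its law is unimodal, with largest atom at most $Ce^{-y}/\sqrt m$. Therefore
\begin{equation}\label{eq:shift}
Z\text{ and }Z+j\text{ are }(Cje^{-y}/\sqrt m)\text{-close for every integer }j\ge0 .
\end{equation}
We also use the Chernoff bound
\begin{equation}\label{eq:gamma}
\pr(\Gamma_m>z)\le2^me^{-z/2}.
\end{equation}

\subsection{Planting trees in a forest}

Let $\cF$ consist of $m\ge2$ independent Yule trees started at time $0$. Let $Y_1,\dots,Y_p$ be further independent Yule trees, started at times $0\le x_1\le\dots\le x_p\le y$. To \emph{plant} them in $\cF$, join the root of each $Y_i$ to a uniformly chosen vertex among those of $\cF,Y_1,\dots,Y_{i-1}$ alive at time $x_i$. The new edges are called \emph{planting edges}.

\begin{lemma}[Planting]\label{lem:plant}
Let $y\ge1$ and $A=\sum_ie^{-x_i/2}$. At time $y$, the planted forest is $(CA/\sqrt m)$-close to $\cF$. The probability that two planted roots receive the same parent is at most $CA/\sqrt m$.
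\end{lemma}

\begin{proof}
In both forests, given the birth times, each new vertex chooses its parent uniformly. So it suffices to compare the sizes. They differ by an independent variable of mean $e^y\sum_ie^{-x_i}\le e^yA$, and \eqref{eq:shift} applies.

The size $Z(x)$ of $\cF$ at time $x$ satisfies $\E[1/(Z(x)-1)]=e^{-x}/(m-1)$. Hence a common parent occurs with probability at most $\sum_{i<j}e^{-x_j}/(m-1)\le A^2/(m-1)$. Finally, $\min\{1,z^2\}\le z$ for $z\ge0$.
\end{proof}

\subsection{Graphs with many histories}

All our lower bounds go through the next lemma.

\begin{lemma}\label{lem:many}
Suppose that one can construct a random graph $G$, distinct vertices $\rho_1,\dots,\rho_K$ of $G$, and random rooted trees $T_1,\dots,T_K$ such that, for every $i$,
\begin{itemize}
\item[(i)] $T_i$ is $\gamma$-close to a Yule tree of age $r$;
\item[(ii)] with probability at least $1-\gamma$, the root of $T_i$ is $\rho_i$ and $G$ is an $(a,d)$-corruption of $T_i$.
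\end{itemize}
Then $K_n(a,d,\eps)\ge(1-\eps-2\gamma-n^{-1/2})K$.
\end{lemma}

\begin{proof}
Let $I$ be uniform on $[K]$ and let $N$ be geometric with mean $e^r=\sqrt n$, both independent of the other variables. Then $\cT_N$ has the shape of a Yule tree of age $r$, and $\pr(N>n)\le n^{-1/2}$.

The adversary samples $N$. If $N\le n$, it samples the whole construction and $I$, given $\cT_N$, from a coupling under which $T_I$ is isomorphic to $\cT_N$ with probability at least $1-\gamma$. If the trees are isomorphic and the event in (ii) holds for $I$, it replaces $\cT_N$ by $G$ and leaves the later edges alone. Otherwise it does nothing.

Outside an event of probability $2\gamma+n^{-1/2}$, the root is $\rho_I$, and the observed graph is obtained from $G$ by adding vertices by uniform attachment. Given $(G,\rho_1,\dots,\rho_K)$, a graph grown from $G$ in this way is independent of $I$. A set of $K'$ vertices computed from it contains $\rho_I$ with probability at most $K'/K$.
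\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
Let $h=\min\{\Delta,\lfloor r/4\rfloor\}$. Take independent standard exponentials $E_\pi$, indexed by the binary words $\pi$ of length less than $h$. For $\omega\in\{0,1\}^h$, let $x_\omega$ be the sum of $E_\pi$ over the proper prefixes of $\omega$, and attach to $\omega$ an independent Yule tree started at time $x_\omega$. By \eqref{eq:gamma}, all $x_\omega$ are below $r$ except with probability $4^he^{-r/2}=o(1)$.

Joining $\pi00\dots0$ to $\pi10\dots0$ for every $\pi$ produces a Yule tree rooted at $0\dots0$. The joint law of the attached trees is invariant under translations of $\{0,1\}^h$ modulo $2$. So translating the joining edges by $i\in\{0,1\}^h$ produces a Yule tree $T_i$ rooted at $i$. Let $G$ consist of the attached trees at time $r$ and all edges of the hypercube. It is an $(h,0)$-corruption of every $T_i$, and Lemma \ref{lem:many} applies.
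\end{proof}

\section{Root finding under arbitrary corruptions}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}.

\subsection{The algorithm}

Fix positive integers $\mathbf m=(m_1,\dots,m_k)$. For adjacent vertices $u,v$ of $G$, we say that $v$ always \emph{supports $u$ at level $0$}. For $1\le j<k$, it \emph{supports $u$ at level $j$} if at least $m_j+a$ neighbors of $v$ other than $u$ support $v$ at level $j-1$. The algorithm returns the set $H$ of vertices that are supported at level $k-1$ by at least $m_k+a+1$ neighbors. Each level takes linear time.

\begin{definition}[Rich vertices]
In a rooted tree, every vertex is \emph{$0$-rich}. A vertex is \emph{$j$-rich} for $\mathbf m$ if at least $m_j$ of its children are $(j-1)$-rich.
\end{definition}

Let $\mathbf m^+=(m_1+\Delta,\dots,m_{k-1}+\Delta,m_k+\Delta+1)$, where $\Delta=a+d$.

\begin{lemma}[Sandwiching]\label{lem:sandwich}
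Let $G$ be any $(a,d)$-corruption of a rooted tree $T$. Every vertex of $H$ is $k$-rich in $T$ for $\mathbf m$. If the root of $T$ is $k$-rich for $\mathbf m^+$, then it belongs to $H$.
\end{lemma}

\begin{proof}
Let $v$ be a child of $u$ in $T$, with $uv\in G$. All but at most $a$ of the other neighbors of $v$ in $G$ are children of $v$. By induction, if $v$ supports $u$ at level $j$, then $v$ is $j$-rich for $\mathbf m$. All but at most $d$ children of $v$ are neighbors of $v$ in $G$. By induction, if $v$ is $j$-rich for $\mathbf m^+$, then it supports $u$ at level $j$. The same arguments apply at level $k$, where the extra $1$ allows for the parent.
\end{proof}

\subsection{The age at which a vertex becomes rich}

Let $\tau_j$ be the age at which the root of a Yule tree becomes $j$-rich, so that $\tau_0=0$. Put
\[
\mu_j=\E\tau_j,\qquad F_j(y)=\pr(\tau_j\le y),\qquad \Lambda_j(y)=\int_0^yF_j=\E(y-\tau_j)_+ .
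\]
At age $y$, the number of $j$-rich children of the root is Poisson with mean $\Lambda_j(y)$. Thus
\begin{equation}\label{eq:rec}
F_{j+1}(y)=\pr(\Gamma_{m_{j+1}}\le\Lambda_j(y)),
\end{equation}
that is, $\Lambda_j(\tau_{j+1})$ has the law of $\Gamma_{m_{j+1}}$. Since $\Lambda_j(y)\ge y-\mu_j$, we may couple the variables so that
\begin{equation}\label{eq:tauupper}
\tau_{j+1}\le\mu_j+\Gamma_{m_{j+1}},\qquad\text{and hence}\qquad \mu_j\le m_1+\dots+m_j .
\end{equation}

The functions $F_j$ and $\Lambda_j$ are log-concave on $(0,\infty)$. Indeed, the indefinite integral of a log-concave function is log-concave \cite{Pre}. In particular $z\mapsto\log\pr(\log\Gamma_m\le z)$ is concave and increasing, so the claim follows from \eqref{eq:rec} by induction.

We next show that \eqref{eq:tauupper} is essentially sharp if each $m_{j+1}$ is somewhat larger than $\sqrt{m_j}$. Let $M_0$ be a large universal constant, and set
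\[
b_1=\lceil\log n\rceil,\qquad b_{j+1}=\lceil\sqrt{b_j}\log^2b_j\rceil,\qquad k=\min\{j:b_j\le M_0+\Delta\}.
\]
For large $n$ we have $k\ge2$. For $j<k$ we have $b_{j+1}\le b_j^{2/3}$ and
$\log b_{j+1}\le\frac12\log b_j\,\big(1+C\log\log b_j/\log b_j\big)$.
The product of the factors in parentheses is bounded, because $\log b_j$ decreases geometrically. Consequently
\begin{equation}\label{eq:k}
k\le\log_2\frac{\log\log n}{\log(\Delta+2)}+C .
\end{equation}

\begin{proposition}\label{prop:tau}
If $m_1\le b_1$ and $m_j=b_j$ for $2\le j\le k$, then $\E e^{-\tau_k}\le Ce^{-(m_1+\dots+m_{k-1})}$.
\end{proposition}

\begin{proof}
We prove by induction that the loss $\ell_j=\mu_{j-1}+m_j-\mu_j$ is at most $2/b_j$. Clearly $\ell_1=0$. Assume the claim for some $j<k$, and put $b=b_{j+1}$ and $y_j=\mu_{j-1}+m_j+b/10$. With $\lambda=b_j^{-1/2}$ we have $\E e^{\lambda(\Gamma_{m_j}-m_j)}\le e$, and $\lambda b\ge\log^2b_j$. So \eqref{eq:tauupper} gives, if $M_0$ is large,
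\[
F_j(y_j)\ge\tfrac12,\qquad \E(\tau_j-y_j)_+\le1/b_j .
\]
As $\Lambda_j(y)=y-\mu_j+\E(\tau_j-y)_+$, we obtain
\begin{equation}\label{eq:right}
\Lambda_j(y)\le y-\mu_j+1/b_j\qquad(y\ge y_j).
\end{equation}
In particular $A:=\Lambda_j(y_j)\le b/10+\ell_j+1/b_j\le b/8$. The tangent to $\log\Lambda_j$ at $y_j$ has slope at least $1/(2A)$, so
\begin{equation}\label{eq:left}
\Lambda_j(y)\le A\,e^{-(y_j-y)/(2A)}\qquad(y\le y_j).
\end{equation}

Write $\Gamma=\Lambda_j(\tau_{j+1})$, which has the law of $\Gamma_b$, and $\xi=2A(\log(A/\Gamma))_+$. We claim that
\begin{equation}\label{eq:taulower}
\tau_{j+1}\ge\mu_j+\Gamma-1/b_j-\xi .
\end{equation}
If $\Gamma\ge A$, this is \eqref{eq:right}. If $\Gamma<A$, then $\tau_{j+1}\ge y_j-\xi$ by \eqref{eq:left}, and $y_j\ge\mu_j+A-1/b_j$ by \eqref{eq:right}. Moreover,
\[
\E\big[e^\xi;\Gamma<A\big]\le\int_0^A\Big(\frac Az\Big)^{2A}\frac{z^{b-1}}{(b-1)!}\,dz\le\frac43\,\frac{A^b}{b!}\le2^{-b}.
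\]
Taking expectations in \eqref{eq:taulower} gives $\ell_{j+1}\le1/b_j+2^{-b}\le2/b$, which completes the induction.

The losses sum to at most $1$, so $\mu_{k-1}\ge m_1+\dots+m_{k-1}-1$. Now use \eqref{eq:taulower} with $j=k-1$, together with $\E e^\xi\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\kappa=\log(4/\eps)$ and $y_\pm=\log n\pm\kappa$. Take $m_j=b_j$ for $j\ge2$, and let $m_1$ be the largest integer such that
\[
\sum_{j<k}(m_j+\Delta)\le y_--2(m_k+\Delta+1)-2\kappa .
\]
Both $b_2+\dots+b_k$ and $k\Delta$ are $o(\log n)$, so $1\le m_1\le b_1$ for large $n$.

Realize $\cT_n$ as a Yule tree $\cY$, started at time $0$ and stopped when it has $n$ vertices. With probability at least $1-\eps/2$ we have $\cY(y_-)\subseteq\cT_n\subseteq\cY(y_+)$. Richness is preserved as the tree grows. By \eqref{eq:tauupper} for $\mathbf m^+$ and \eqref{eq:gamma}, the root is $k$-rich for $\mathbf m^+$ at time $y_-$ with probability at least $1-\eps/4$.

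Births occur at mean rate $e^x$ at time $x$. So the expected number of vertices of $\cY(y_+)$ that are $k$-rich for $\mathbf m$ equals
\[
F_k(y_+)+\int_0^{y_+}e^{y_+-y}F_k(y)\,dy\le e^{y_+}\,\E e^{-\tau_k}\le C\eps^{-4}e^{(k+3)\Delta},
\]
by Proposition \ref{prop:tau} and $m_k\le M_0+\Delta$. By Markov's inequality and Lemma \ref{lem:sandwich}, with probability at least $1-\eps$, every corruption yields a set $H$ that contains the root and has at most $C\eps^{-5}e^{(k+3)\Delta}$ elements. We return the empty set if $H$ is larger, and conclude by \eqref{eq:k}.
\end{proof}

\section{Making a tree look younger}\label{sec:prune}

Fix $\eta\in(0,1/6]$ and integers $400\le\Delta_1\le\Delta_2$, and put
\begin{equation}\label{eq:s}
s=(1-3\eta)\,\Delta_2\log_2\log r .
\end{equation}
In this section, $c>0$ denotes constants that may depend on $\eta,\Delta_1,\Delta_2$, and $n$ is large. In a Yule tree started at time $0$, let $x(v)$ be the birth time of $v$. Call $v$ \emph{early} if $x(v)<s^2$, and \emph{late} otherwise.

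\begin{proposition}[Pruning]\label{prop:prune}
For every $t\in[0,s]$ there is a randomized procedure that produces a \emph{record} from a Yule tree $\cY$ started at time $0$. The record determines whether the procedure succeeds, a tree $\cY'$ with birth times, and a set of vertices of $\cY$ called \emph{orphans}, with their parents and birth times. There are no orphans on failure, and the following hold.
\begin{itemize}
\item[(i)] Failure has probability at most $e^{-s^2}$, and $\cY'$ is $e^{-s^2}$-close to a Yule tree started at time $t$.
\item[(ii)] On success, the orphans are born before time $\sqrt r$. For $y\ge r/2$, cutting them from their parents splits $\cY(y)$ into $\cY'(y)$ and the subtrees of the orphans. An early vertex loses at most $\Delta_1$ children, and a late vertex at most $\Delta_2$.
\item[(iii)] Given the record, the subtrees of the orphans $o$ are independent Yule trees started at the times $x(o)$.
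\item[(iv)] $\E\sum_oe^{-x(o)/3}\le C$.
\end{itemize}
\end{proposition}

The idea is to postpone the birth of the root by $t$. A few deletions absorb part of this delay, and the first children of the root inherit the rest. For later children the delay is phased out so slowly that the change is statistically invisible.

\subsection{Pruning a single vertex}

Deleting all children born in an initial interval of length $\delta$ would absorb a delay of $\delta$, but their number is unbounded. The next lemma achieves nearly the same effect with a number of deletions that is extremely unlikely to exceed the budget.

\begin{lemma}\label{lem:one}
Let $\Delta\in\{\Delta_1,\Delta_2\}$ and $0<\delta\le(1-\eta)\Delta$, and let $w\ge w_0(\eta,\Delta)$. Let $S_1<S_2<\cdots$ be a unit Poisson process on $(0,\infty)$. Using only the points in the \emph{window} $[0,w+\delta]$ and extra randomness, one can delete a number $D$ of them and move each retained point $p$ of the window to a position $\varphi(p)$, as follows. Put $\zeta=\min\{S_D,\delta\}$ if $D\ge1$, and $\zeta=\delta$ if $D=0$.
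\begin{itemize}
\item[(i)] The points $\varphi(p)$ form a unit Poisson process on $[0,w]$.
\item[(ii)] Every retained point satisfies $p>\zeta$ and $\zeta\le p-\varphi(p)\le\delta$.
\item[(iii)] $\pr(D>\Delta)\le e^{-cw}$. If $\delta\le12$, then $\pr(D>\Delta)\le e^{-100w}$. If $\delta\ge12$, then $\pr(D<8)\le e^{-cw}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi_u$ and $\Pi_u$ be the mass function and the distribution function of the Poisson law with mean $u$. Consider the quantile coupling $N=\Pi_w^{-1}(U)\le N'=\Pi_{w+\delta}^{-1}(U)$, with $U$ uniform on $[0,1]$. Since $\partial_u\Pi_u(j)=-\pi_u(j)$ and $\pi_{w+z}(j)\ge e^{-z}\pi_w(j)$,
\[
\pr(N=N'=j)\le\big(\Pi_{w+\delta}(j)-\Pi_w(j-1)\big)_+=\Big(\pi_w(j)-\int_0^\delta\pi_{w+z}(j)\,dz\Big)_+\le e^{-\delta}\pi_w(j).
\]
The right-hand side is the probability that the window has $j$ points and $S_1>\delta$. We may therefore let $N'$ be the number of points in the window, and sample $N$ from $N'$, the indicator of $\{S_1>\delta\}$, and extra randomness, so that $(N,N')$ has the above law and $N=N'$ implies $S_1>\delta$.

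Put $D=N'-N$. Delete the points of $[0,\zeta]$, of which there are at most $D$. Then delete uniformly chosen points of the window until $D$ are gone. Let $\varphi$ be the increasing affine map from $[\zeta,w+\delta]$ onto $[0,w]$. This gives (ii).

Given $N'$ and the randomness used to sample $N$, scan the window from the left. Then $\zeta$ is a stopping time, and $D$ is known at time $\zeta$. The points beyond $\zeta$ are thus conditionally independent and uniform on $(\zeta,w+\delta]$. So, given $N$, the $N$ images are independent and uniform on $[0,w]$, which proves (i).

For (iii), we use the identity
\begin{equation}\label{eq:step}
\Pi_{u+\rho}(j+1)-\Pi_u(j)=\pi_u(j+1)\Big(1-\int_0^\rho e^{-z}(1+z/u)^{j+1}\,dz\Big).
\end{equation}
If $j+1\le(1+\kappa)u$ with $\kappa\ge0$, the integral is at most $\rho e^{\kappa\rho}$. Take $\rho=\delta/\Delta$ and suppose that $\rho e^{\kappa\rho}\le1$. If $N+\Delta\le(1+\kappa)w$, then $\Delta$ applications of \eqref{eq:step} give $\Pi_{w+\delta}(N+\Delta)\ge\Pi_w(N)\ge U$, so $D\le\Delta$. We can always take $\kappa=\eta$. If $\delta\le12$, then $\rho\le0.03$ and we can take $\kappa=100$. Poisson tail bounds now give the first two claims.

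Finally take $\rho=3/2$, $u\in[w,w+12]$, and $j+1\ge0.9w$. For large $w$ the integrand is at least $e^{-z/5}$, so the integral exceeds $1$. If $\delta\ge12$ and $N\ge0.9w$, eight applications of \eqref{eq:step} give $\Pi_{w+\delta}(N+7)\le\Pi_w(N-1)<U$, so $D\ge8$.
\end{proof}

\subsection{Pruning the whole tree}

\begin{proof}[Proof of Proposition \ref{prop:prune}]
\textbf{The procedure.} Every retained vertex receives a \emph{shift} in $[0,s]$, and the root receives the prescribed shift. A vertex is \emph{shifted} if its shift is positive. An unshifted vertex keeps its offspring process, and its children are unshifted. Define
\[
\beta(t)=s^4\,2^{(s-t)/((1-2\eta)\Delta_2)},\qquad \beta_*=\beta(12),\qquad w_*=\beta_*^{3/2}.
\]
By \eqref{eq:s}, $s^4\le\beta(t)\le\beta(0)=o(\log r)$ on $[0,s]$. A vertex with shift $t>0$ uses $\delta=\min\{t,(1-\eta)\Delta\}$ and the following parameters, in which $w$ and $\sigma$ are all $r^{o(1)}$:
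\[
\begin{array}{l|ccc}
 &\Delta&w&\sigma\\\hline
\text{early}&\Delta_1&s^3&e^{s^3}\\
\text{late, }t>12&\Delta_2&\beta(t)^{3/2}&s^3e^{\beta(t)}\\
\text{late, }t\le12&\Delta_2&w_*&0
\end{array}
\]
Measure the birth times $p$ of its children from its own birth, and apply Lemma \ref{lem:one} to the window $[0,w+\delta]$. Extend $\varphi$ by mapping the \emph{taper} $[w+\delta,w+\delta+\sigma]$ affinely onto $[w,w+\delta+\sigma-t]$, and by setting $\varphi(p)=p-t$ beyond the taper. In the last row of the table $\delta=t$, so no taper is needed.

In $\cY'$, a retained child is born $\varphi(p)$ after its parent. It receives the shift $t'=t-(p-\varphi(p))\ge0$. Thus
\begin{equation}\label{eq:child}
t'\le t-\zeta\ \text{ in the window},\qquad t'\le t-\delta\ \text{ in the taper},\qquad t'=0\ \text{ beyond it}.
\end{equation}
The vertex \emph{fails} if $D>\Delta$, or if $t>12$ and $D<8$. In that case we still move its children, but declare them unshifted. The root of $\cY'$ is born at the prescribed time.

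The procedure succeeds if no vertex fails and all shifted vertices are born before time $\sqrt r/2$. The orphans are then the deleted children. The record consists of the offspring processes of the retained vertices and the extra randomness, so (iii) holds. On success, the birth times of a retained vertex in $\cY'$ and in $\cY$ differ by its shift. This gives (ii).

\smallskip\noindent\textbf{The cost of a vertex.} Label the vertices of $\cY'$ by words, the $i$-th child of $u$ being $ui$. Process the words in a fixed order in which parents precede children. Given the past, the offspring process of the current vertex in $\cY'$ is Poisson. Its intensity is $1$, except on the image of the taper, where it is $\sigma/(\sigma-t+\delta)$. Its Kullback--Leibler divergence from a unit Poisson process is zero if $\sigma=0$ or the vertex is unshifted. Otherwise it is
\[
\sigma\log\frac{\sigma}{\sigma-t+\delta}-(t-\delta)\le\frac{2s^2}{\sigma}.
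\]
The \emph{cost} of the vertex is this divergence plus its conditional probability of failing. The expected total cost bounds the probability that some vertex fails. By the chain rule and convexity, it also bounds the divergence of the law of $\cY'$ from that of a Yule tree.

Define a potential by $\Phi(0)=0$ and
\[
\Phi(t)=\exp\big(-\beta_*-4w_*(12-t)\big)\quad(0<t\le12),\qquad \Phi(t)=e^{-\beta(t)}\quad(t>12).
\]
Then $e^{-49w_*}\le\Phi(t)\le e^{-\beta(t)}$ for $0<t\le s$. We claim that a late vertex with shift $t>0$ satisfies
\begin{equation}\label{eq:potential}
\text{cost}\le\Phi(t),\qquad \E\sum_{\text{children}}\Phi(t')\le\tfrac12\Phi(t).
\end{equation}

First let $t>12$ and write $\beta=\beta(t)$. The cost is at most $2e^{-\beta}/s+2e^{-c\beta^{3/2}}\le e^{-\beta}$. Children in the taper are shifted only if $\delta=(1-\eta)\Delta_2$, and then $\beta(t-\delta)\ge(2+c)\beta$. Their expected total potential is at most $\sigma e^{-(2+c)\beta}=o(e^{-\beta})$.

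If the vertex does not fail, then $\zeta\ge\min\{S_2,12\}$, and the first two children are deleted whenever $S_2\le12$. Also $\beta(t-z)\ge\beta+c\beta z$ for $z\ge0$. By \eqref{eq:child}, the children in the window contribute at most
\[
e^{-\beta}(w+\delta)\big(\E e^{-c\beta S_2}+e^{-12c\beta}\big)=e^{-\beta}\,O(\beta^{-1/2}).
\]

Now let $t\le12$. The cost is at most $e^{-100w_*}\le\Phi(t)$. There are shifted children only if $\zeta<t$. In that case $S_1\le\zeta$, the first child is deleted, and the others have $t'\le t-S_1$. Their expected total potential is at most $\Phi(t)(w_*+12)\,\E e^{-4w_*S_1}\le\Phi(t)/2$. This proves \eqref{eq:potential}.

\smallskip\noindent\textbf{Proof of (i).} There are on average at most $e^{s^2}$ early vertices. Each has cost at most $e^{-cs^3}$, and on average at most $2e^{s^3}$ shifted children. So the late children of early vertices have expected total potential at most $2e^{s^2+s^3-s^4}\le e^{-s^3}$. By \eqref{eq:potential}, the $g$-th generation below them has expected total potential at most $2^{-g}e^{-s^3}$. The expected total cost is therefore at most $e^{-cs^3}$, and Pinsker's inequality gives the assertion about $\cY'$.

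For $g=\lceil100w_*\rceil$, the probability that this generation contains a shifted vertex is at most $2^{-g}e^{49w_*}\le e^{-s^3}$. A shifted child is born within $r^{o(1)}$ of its parent, and $g=r^{o(1)}$. So, outside this event, all shifted vertices are born before time $\sqrt r/2$.

\smallskip\noindent\textbf{Proof of (iv).} Give a shifted vertex $v$ with shift $t$ the weight $\exp(-x(v)/3+7\min\{t,12\})$. We compare the expected total weight of its shifted children with its own. If $t>12$, these children are born after $\min\{S_8,12\}$, so the ratio is at most
\[
\sum_{i>8}(3/4)^i+\int_{12}^\infty e^{-p/3}\,dp<\tfrac12 .
\]
If $t\le12$, they exclude the first child and have $t'\le t-S_1$, so the ratio is at most $3\,\E e^{-7S_1}<\frac12$. The expected total weight is thus at most $2e^{84}$. Every orphan is a child of a shifted vertex, and $\E\sum_ie^{-S_i/3}=3$, so (iv) follows.
\end{proof}

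\section{Hiding the root}\label{sec:lower}

We now construct the graphs required by Lemma \ref{lem:many}. The oldest part of the tree will be replaced by many copies. In any one history, the unused copies are pruned and pass for ordinary branches.

\subsection{The template and its pieces}

Let $x_0\to\infty$ with $x_0\le s/10$, and let $L$ be an integer with $1\le L\le x_0/20$. The \emph{template} $\Theta$ is a Yule tree of age $x_0$. We restart the clock at this moment and put $y=r-x_0$. A Yule tree of age $r$ is obtained by attaching to each vertex of $\Theta$ an independent Yule tree, started at time $0$ and observed at time $y$.

An edge of $\Theta$ is a \emph{switch edge} if it joins a vertex to one of its first $30$ children. The \emph{layer} of a vertex is the number of switch edges on its path to the root. Let $W$ be the set of vertices whose layer is less than $L$. Removing the switch edges splits $W$ into rooted trees, called \emph{pieces}.

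The \emph{rank} of a non-root vertex is its position in the birth order of its siblings. Let $g(u)$ be the sum of the ranks along the path from the root to $u$, plus the number of children of $u$ in $\Theta$.

\begin{lemma}\label{lem:template}
With probability $1-o(1)$,
\begin{equation}\label{eq:typical}
|\Theta|\ge e^{0.99x_0},\qquad |W|\le e^{0.3x_0},\qquad \sum_{u\in\Theta}2^{g(u)}\le e^{4x_0}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $|\Theta|$ is geometric. For the second, give a vertex of layer $\ell$ born $x$ after the root the weight $32^{-\ell}e^{-x/8}$. The expected weight of its children is at most $8/32+8(8/9)^{30}<1/2$ times its own. Hence $\E|W|\le2\cdot32^Le^{x_0/8}=o(e^{0.3x_0})$. For the third, a birth replaces one term $2^g$ by two terms $2^{g+1}$, so the sum has mean $e^{3x_0}$.
\end{proof}

From now on we condition on a template satisfying \eqref{eq:typical}. Although a piece is far from a typical tree, pruning makes it look like one.

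\begin{lemma}[Disguising a piece]\label{lem:piece}
Let $P$ be a piece and let $0\le t_0\le s-10x_0$. Attach independent Yule trees, started at time $0$, to the vertices of $P$. One can prune them by Proposition \ref{prop:prune}, with random shifts, and couple the records with a Yule tree $Y$ started at time $t_0$, so that the following event has probability at least $1-2e^{-x_0}$: all prunings succeed, and at time $y$ the piece $P$ with the pruned trees attached is isomorphic to $Y$.
\end{lemma}

\begin{proof}
Take an auxiliary Yule tree started at time $t_0$. Embed $P$ in it by mapping root to root, and the $i$-th child in $P$ of each vertex to the $i$-th child of its image. Let $t_u$ be the time at which $u$ has its last child in $P$, or its own birth time if it has none. Given the birth times of $P$, the futures of the vertices $u$ after the times $t_u$ are independent Yule trees.

The variable $t_u-t_0$ is a sum of at most $g(u)$ independent exponentials. By \eqref{eq:gamma} and \eqref{eq:typical}, all $t_u$ are at most $s$ except with probability $e^{4x_0-5x_0}$. Prune the tree attached to $u$ with shift $t_u$, and use the result in place of the future of $u$. By Proposition \ref{prop:prune}(i), the additional error is at most $2|P|e^{-s^2}\le e^{-x_0}$.
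\end{proof}

On this event we call the copy of $P$ \emph{good}, and identify it, together with its pruned trees, with $Y$. Otherwise we discard its orphans. We regard $Y$ and the shifts as part of the record, which preserves Proposition \ref{prop:prune}(iii). An \emph{orphan edge} joins an orphan to its original parent.

\subsection{Additions alone and deletions alone}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Take $\eta=1/6$, $\Delta_1=\Delta_2=\Delta-34$, $x_0=s/10$, $L=\lfloor x_0/20\rfloor$, and $K=2^L$. Then
\[
K=(\log\log n)^{(\Delta-34)/400+o(1)},\qquad K\le e^{0.035x_0},
\]
and $(\Delta-34)/400>\Delta/500$.

\smallskip\noindent\textbf{Step 1: copies.} For each $0\le\ell<L$ and each binary word $\omega$ of length $L-\ell$, form a \emph{batch} $\omega$ containing one copy of every piece of layer $\ell$. Write $(u,\omega)$ for the copy of $u$. We regard a vertex of layer $L$ as its own copy, indexed by the empty word.

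For every switch edge from $u\in W$ to a child $v$, join $(u,\omega)$ to $(v,\omega^-)$, where $\omega^-$ is $\omega$ without its last letter. These new edges are also called switch edges. Each vertex is incident to at most $32$ of them.

Apply Lemma \ref{lem:piece}, with $t_0=0$, independently to all copies of all pieces. There are at most $2K|W|$ copies, so all are good with probability $1-o(1)$.

\smallskip\noindent\textbf{Step 2: planting.} Keep the part of $\Theta$ outside $W$, and attach independent Yule trees to its vertices. There are fewer than $2K$ batches. By \eqref{eq:typical}, we can reserve for each batch two forests of $m=\lceil e^{0.9x_0}\rceil$ of these trees, all disjoint. In the first forest, plant the trees $Y$ of the batch. In the second, plant the subtrees of its orphans.

We apply Lemma \ref{lem:plant} to the first forest, and then to the second conditionally on the records and on the first. In both cases $\E A\le C|W|$, by Proposition \ref{prop:prune}(iv). The errors, summed over all batches, are at most
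\begin{equation}\label{eq:errors}
CK|W|/\sqrt m\le Ce^{(0.035+0.3-0.45)x_0}=o(1).
\end{equation}
In particular, with probability $1-o(1)$, no two planted roots share a parent.

\smallskip\noindent\textbf{Step 3: the graph and its histories.} Observe everything at time $y$. Call the switch edges of Step 1, the orphan edges, and the planting edges \emph{movable}. With probability $1-o(1)$, each vertex is incident to at most $32+(\Delta-34)+2=\Delta$ movable edges. Let $G^+$ contain all the edges constructed, and let $G^-$ contain those that are not movable.

For $i\in\{0,1\}^L$, call a batch \emph{active} if its word is a prefix of $i$. Let $T_i$ consist of $G^-$, the switch edges and orphan edges going down from the active batches, and the planting edges of the inactive batches. The active copies and $\Theta\setminus W$ form a copy of $\Theta$. Its root is $\rho_i=(\text{root of }\Theta,\,i)$, and these $K$ vertices are distinct.

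The vertices of this copy of $W$ carry their original, unpruned Yule trees. The other vertices of $\Theta$ carry their own Yule trees, into which only the inactive batches are planted. By \eqref{eq:errors}, the whole family of attached trees is $o(1)$-close to a family of independent Yule trees of age $y$. Thus $T_i$ is $o(1)$-close to a Yule tree of age $r$.

Since $G^-\subseteq T_i\subseteq G^+$, the graph $G^+$ is a $(\Delta,0)$-corruption of $T_i$ and $G^-$ is a $(0,\Delta)$-corruption of $T_i$. Lemma \ref{lem:many} completes the proof.
\end{proof}

\subsection{The sharp exponent}

Planting all the copies loses a constant factor in the exponent. To avoid this loss, we find the copies among the branches that are already present, and let all of them share the large orphans.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Theorem \ref{thm:upper}. For the lower bound, fix $\eta\in(0,1/6]$ and take
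\[
\Delta_1=d-30,\quad \Delta_2=a+d,\quad x_0=\sqrt s,\quad L=1,\quad t_0=s-10x_0,\quad K=\lfloor e^{t_0}\rfloor .
\]
Then $W$ is a single piece, and $K=(\log\log n)^{(1-3\eta)(a+d)/\log2+o(1)}$. Since $\eta$ is arbitrary, it suffices to verify the hypotheses of Lemma \ref{lem:many} with $\gamma=o(1)$.

Split $\Theta\setminus W$ into three sets, each with at least $m=e^{0.9x_0}$ vertices. Attach independent Yule trees to them, obtaining forests $\cF_1,\cF_2,\cF_3$. By Chebyshev's inequality, with probability $1-o(1)$ each forest has at least $mK/2$ vertices at time $t_0$.

\smallskip\noindent\textbf{Step 1: candidates.} Let $\rho_1,\dots,\rho_K$ be the $K$ youngest vertices of $\cF_1$ at time $t_0$, and let $Y_1,\dots,Y_K$ be their futures. These are disjoint, independent Yule trees started at time $t_0$.

Fix $i$, and let $Z$ be the size of $\cF_1$ at time $t_0$. Given $Z$, the vertex $\rho_i$ has a child by that time with conditional probability at most $K/(Z-K)=o(1)$. Given that it has none, removing it leaves a uniform attachment forest with $Z-1$ vertices. By \eqref{eq:shift}, it follows that
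\begin{equation}\label{eq:remove}
(\cF_1\setminus Y_i,\;Y_i)\text{ is }o(1)\text{-close to }(\cF_1,Y),\text{ with $Y$ an independent copy of }Y_i .
\end{equation}

Independently for each $i$, sample the record of Lemma \ref{lem:piece} for a copy of $W$, conditionally on $Y=Y_i$. Each $i$ is good with probability $1-o(1)$. For good $i$, this places a copy of $W$ in $Y_i$, rooted at $\rho_i$, and specifies orphans whose parents lie in $Y_i$.

At each late parent, declare $a$ of the orphans \emph{light}, or all of them if there are fewer. All other orphans are \emph{heavy}. Thus an early parent has at most $d-30$ heavy orphans, and a late parent has at most $d$.

\smallskip\noindent\textbf{Step 2: light orphans.} Reserve for each $i$ two vertices of $\cF_3$ alive at time $t_0$, all distinct. Grow the subtrees of the light orphans of $i$, and plant them in the futures of these two vertices. Light orphans are born after time $s^2$. By Proposition \ref{prop:prune}(iv), the errors in Lemma \ref{lem:plant}, applied conditionally on the records and summed over $i$, have expectation at most
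\begin{equation}\label{eq:light}
CK\,|W|\,e^{t_0/2}e^{-s^2/6}=o(1).
\end{equation}

Let $G$ consist of the part of $\Theta$ outside $W$, the three forests at time $y$ with these subtrees planted, and the orphan edges of the light orphans of all good $i$.

\smallskip\noindent\textbf{Step 3: heavy orphans.} Fix $i$. Take a fresh copy $\cF_2^i$ of $\cF_2$, grow the subtrees of the heavy orphans of $i$, and plant them in $\cF_2^i$. Given the record, the resulting forest is close to $\cF_2$, with expected error at most $C|W|/\sqrt m=o(1)$.

The forest $\cF_2$ is independent of everything in Steps 1 and 2. We may therefore couple this experiment with $\cF_2$, without changing its conditional law given those steps, so that its outcome is isomorphic to $\cF_2$ with probability $1-o(1)$. On this event the heavy orphans of $i$, their subtrees, and their planting edges are identified inside $\cF_2$. With probability $1-o(1)$, no two of them share a parent there. This step is carried out separately for each $i$ and does not change $G$.

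\smallskip\noindent\textbf{Step 4: the histories.} Obtain $T_i$ from $G$ as follows. Remove
\begin{itemize}
\item the edge from $\rho_i$ to its parent in $\cF_1$;
\item the planting edges of all orphans of $i$;
\item the orphan edges of the light orphans of every $j\ne i$.
\end{itemize}
Then add
\begin{itemize}
\item the switch edges of $\Theta$, going from the copy of $W$ in $Y_i$ to $\Theta\setminus W$;
\item the orphan edges of the heavy orphans of $i$.
\end{itemize}

With probability $1-o(1)$, the result is a spanning tree rooted at $\rho_i$, built on a copy of $\Theta$. The vertices of $W$ carry their unpruned Yule trees. The three parts of $\Theta\setminus W$ carry, respectively, $\cF_1\setminus Y_i$, the forest $\cF_2^i$, and $\cF_3$ with the light orphans of all $j\ne i$ planted.

By \eqref{eq:remove}, the first of these forests is asymptotically a Yule forest independent of $Y_i$, and hence of the record of $i$ and of the trees carried by $W$. The second is exactly a Yule forest, independent of the rest. By \eqref{eq:light}, so is the third, up to an error $o(1)$. Thus $T_i$ is $o(1)$-close to a Yule tree of age $r$.

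It remains to check the budgets. A vertex of $Y_j$, with $j\ne i$, is incident to at most $a$ light orphan edges, and only late vertices are incident to any. The parent of $\rho_i$ is not such a vertex. Indeed, the only vertex of $Y_j$ alive at time $t_0$ is $\rho_j$, which is the root of its own attached tree and hence early. Every other vertex is incident to at most two removed edges. So $G\setminus T_i$ has maximum degree at most $\max\{a,2\}=a$.

In $T_i\setminus G$, an early vertex of $Y_i$ is incident to at most $30+(d-30)$ edges, a late vertex of $Y_i$ to at most $d$, and any other vertex to at most one. Hence $G$ is an $(a,d)$-corruption of $T_i$ with probability $1-o(1)$, uniformly in $i$.
\end{proof}

\section{A discussion of the remaining cases}\label{sec:disc}

\subsection{Small budgets}

Theorem \ref{thm:upper} covers all fixed budgets, but our unbounded lower bounds require budgets above an absolute constant. We made no attempt to optimize it. Some constant is inherent in the method, since Lemma \ref{lem:plant} hides only a family of subtrees that is small compared with the fluctuations of the forest. In particular, we do not know whether one adversarial matching, the case $(a,d)=(1,0)$, rules out bounded confidence sets. A random matching does not \cite{DLM}.

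\subsection{One-sided and growing budgets}

When $a=0$ or $d=0$, Theorems \ref{thm:upper} and \ref{thm:onesided} determine the exponent of $\log\log n$ only up to a constant factor. Its exact value is open. For growing $\Delta=(\log n)^{o(1)}$, it is natural to ask whether the order $\Delta\log(\log\log n/\log\Delta)$ that Theorem \ref{thm:upper} gives for $\log K_n$ is correct. We have proved the corresponding order only for large fixed $\Delta$ and, for added edges, when $(\log n)^c\le\Delta=o(\log n)$.

\end{document}
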